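\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{tthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\hol}{\mathrm{Hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\sso}{\mathfrak{so}}
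\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Dimension Bounds for Non-Abelian Holonomy Groups]{Dimension Bounds for Non-Abelian Holonomy Groups of Complete Flat Pseudo-Riemannian Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $b\geq 1$, we determine the signatures in which a complete flat pseudo-Riemannian homogeneous manifold can have linear holonomy of breadth $b$. The case $b=1$ recovers Globke's bound $\dim M\geq 14$. If the commutator subgroup of the Zariski closure of the holonomy group has dimension $d$, we prove $\dim M\geq 2d+4\sqrt{2d}$, which is optimal up to an additive constant. Finally, we show that in signature $(n-s,s)$, $n-s\geq s$, non-abelian holonomy occurs with a fundamental group of rank $k$ if and only if $s\geq 7$ and $3\leq k\leq n-3$.
\end{abstract}

\maketitle
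\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M$ be a complete flat pseudo-Riemannian homogeneous manifold of signature $(n-s,s)$, where $n-s\geq s$. By work of Wolf \cite{Wolf_1}, its fundamental group $\Gamma$ is a unipotent group of affine isometries of nilpotency class at most two. The linear parts of its elements form the linear holonomy group $\hol(\Gamma)$. Baues \cite{Baues} found the first example with non-abelian $\Gamma$. Baues and Globke \cite{BG} constructed one with non-abelian $\hol(\Gamma)$ in signature $(7,7)$, and they showed that $\hol(\Gamma)$ is abelian whenever $M$ is compact. Globke \cite{Globke_1} then proved that non-abelian holonomy forces $s\geq 7$, and hence $n\geq 14$. Without completeness, the corresponding bounds are $s\geq 4$ and $n\geq 8$, see \cite{BG,Globke_3}.

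These results only distinguish abelian from non-abelian holonomy. In this article we study how the dimension has to grow as the holonomy becomes less commutative. Let $H$ be the real Zariski closure of $\hol(\Gamma)$. The \emph{breadth} of $H$ is the largest dimension of a conjugacy class in $H$. It is positive precisely when $\hol(\Gamma)$ is non-abelian. For an integer $b\geq 1$ put
\[
\mu(b)=\min\Bigl\{m\geq 2 \Bigm| \tbinom{m}{2}\geq b\Bigr\},
\qquad
\sigma(b)=2\Bigl\lceil\frac{b}{2}\Bigr\rceil+2\mu(b)+1 .
\]
The first values of $\sigma$ are $7,9,11,13,15,15,19,19$. In Section \ref{sec_breadth} we prove:

\begin{tthm}
Let $b\geq 1$. There is a complete flat pseudo-Riemannian homogeneous manifold of signature $(n-s,s)$ for which $H$ has breadth $b$ if and only if
\[
s\geq\sigma(b).
\]
In particular, the least dimension of such a manifold is $2\sigma(b)$.
\end{tthm}

The main theorem of \cite{Globke_1} is the consequence $s\geq\sigma(1)=7$. Our argument does not use that theorem, and it replaces the case analysis in its proof.

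A second measure of non-commutativity is $d=\dim[H,H]$. It is at least the breadth and can be much larger. If $\hol(\Gamma)$ is discrete, then $d$ is the rank of its commutator subgroup. In Section \ref{sec_commutator} we show:

\begin{tthm}
If $M$ is a complete flat pseudo-Riemannian homogeneous manifold with $\dim[H,H]=d\geq 1$, then
\[
s\geq d+\sqrt{8d}\quad\text{ and }\quad \dim M\geq 2d+2\sqrt{8d}.
\]
For every $d\geq 1$ there is such a manifold of signature $(s,s)$ with $s<d+\sqrt{8d}+5$.
\end{tthm}

This leaves five possible values for the least index $s$, and we do not determine it exactly. The natural guess $\sigma(d)$ is false: it fails for $d=3$, and an example built from the octonions shows that it fails for $d=28$. We do not know whether it is correct for all large $d$.

In Section \ref{sec_rank} we take the rank of the fundamental group into account. As $M$ is compact exactly when $\rk\Gamma=n$, the next result sharpens both Globke's bound and the theorem of Baues and Globke on compact manifolds.

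\begin{tthm}
There is a complete flat pseudo-Riemannian homogeneous manifold of signature $(n-s,s)$ with non-abelian linear holonomy and fundamental group of rank $k$ if and only if
\[
s\geq 7\quad\text{ and }\quad 3\leq k\leq n-3.
\]
\end{tthm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec_prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $V=\RR^n_s$ carries a scalar product $\langle\cdot,\cdot\rangle$ of signature $(n-s,s)$ with $n-s\geq s$. So $s$ is the largest dimension of a totally isotropic subspace. Adjoints are marked by an asterisk. A skew operator $A$ has even rank and satisfies $\im A=(\ker A)^\perp$.

An element of the Lie algebra $\iso(V)$ of $\Iso(V)$ is written $X=(A_X,v_X)$, with $A_X$ skew and $v_X\in V$. We view it as a square matrix of size $n+1$, so that
\[
XY=(A_XA_Y,\,A_Xv_Y).
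\]
We use the following facts from \cite[Theorem 2.4.17]{Wolf_buch}, \cite[Sections 2 and 3]{Globke_2} and \cite[Proposition 7.2]{BG}.

\begin{thm}\label{thm_known}
A complete flat manifold $M=V/\Gamma$ is homogeneous if and only if the centralizer of $\Gamma$ in $\Iso(V)$ is transitive on $V$. In this case the real Zariski closure $G$ of $\Gamma$ is unipotent, has the same centralizer, and satisfies $\dim G=\rk\Gamma$. Conversely, a discrete subgroup of $\Iso(V)$ with transitive centralizer acts freely and properly discontinuously on $V$.
\end{thm}

Following the terminology of \cite{Globke_2} for groups, we call a Lie subalgebra $\frg\subset\iso(V)$ a \emph{Wolf algebra} if its centralizer in $\Iso(V)$ is transitive on $V$. The Lie algebra of $G$ is a Wolf algebra. The next lemma goes back to \cite{Wolf_1}.

\begin{lem}[Wolf]\label{lem_wolf}
Let $\frg$ be a Wolf algebra and $X,Y,Z\in\frg$.
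\begin{enumerate}
\item If $X\neq 0$, then $v_X\notin\im A_X$. In particular, $X\mapsto v_X$ is injective.
\item $\im A_X$ is totally isotropic and orthogonal to $v_X$.
\item $XY=-YX=\frac12[X,Y]\in\frg$ and $XYZ=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The vector field $p\mapsto A_Xp+v_X$ is invariant under a transitive group of isometries. So it has no zero unless $X=0$, which is (1). It also has constant length, which gives (2) and hence $X^2=0$. Polarization gives $XY=-YX$. Finally, $Z$ anticommutes with $XY\in\frg$, and it commutes with $XY$ because it anticommutes with both factors.
\end{proof}

Put $\frh=\{A_X\mid X\in\frg\}$. If $\frg$ is the Lie algebra of $G$, then $G=I+\frg$ and $H=I+\frh$. The conjugacy class of $I+A_X$ in $H$ is $I+A_X+A_X\frh$. So the breadth and the dimension of the commutator subgroup are
\[
b=\max_{X\in\frg}\dim A_X\frh,\qquad
d=\dim\spn\{A_XA_Y\mid X,Y\in\frg\}.
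\]
We use this notation for all Wolf algebras. Transitivity of the centralizer will be used in the following form.

\begin{lem}\label{lem_criterion}
A subset $\frg\subset\iso(V)$ has transitive centralizer if and only if there are a chain of subspaces $\{0\}=V_0\subset V_1\subset\dots\subset V_l=V$ and skew operators $S_z$, $z\in V$, such that for all $X\in\frg$ and all $i\geq 1$,
\begin{equation}
S_zA_X=A_XS_z,\qquad S_zv_X=A_Xz,\qquad S_zV_i\subset V_{i-1}.
\label{eq_S}
\end{equation}
\end{lem}
\begin{proof}
The first two equations say that $(S_z,z)$ commutes with $X$. The centralizer is a real algebraic group. If it is transitive, then so is its unipotent radical, since a Levi factor has a fixed point (see \cite[Section 6]{Globke_2}). The Lie algebra of this radical thus contains an element $(S_z,z)$ for each $z$, and Engel's theorem provides the chain.

Conversely, assume (\ref{eq_S}). For $p\in V_i$, the element $\exp(-S_p,-p)$ of the centralizer moves $p$ into $V_{i-1}$. By induction, $p$ lies in the orbit of $0$.
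\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dimension Bound for Given Breadth}
\label{sec_breadth}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the first two subsections, $\frg$ is a Wolf algebra, and $S_z$, $V_i$ are as in Lemma \ref{lem_criterion}.

\subsection{Linear Parts and Translation Parts}

Both lower bounds rest on the following proposition. It says that the linear parts remain independent after the translation parts have been factored out.

\begin{prop}\label{prop_key}
Let $\frz\subset\frg$ be a linear subspace on which $X\mapsto A_X$ is injective. Put
\[
E=\{v_X\mid X\in\frz\},\qquad P=E+\sum_{X\in\frz}\im A_X,\qquad Q=E^\perp/P^\perp .
\]
Then $X\mapsto\langle A_X\cdot,\cdot\rangle$ embeds $\frz$ into the space $\Lambda^2Q^*$ of alternating forms on $Q$. If $\frz\neq\{0\}$, it follows that
\[
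\dim P=\dim\frz+\dim Q\geq\dim\frz+\mu(\dim\frz).
\]
\end{prop}
\begin{proof}
The forms are defined on $Q$ because $P^\perp\subset\ker A_X$. The kernel of the map in question is
\[
\frk=\{X\in\frz\mid A_XE^\perp\subset E\}.
\]
Assume $\frk\neq\{0\}$. Let $i$ be minimal such that $v_X\in V_i$ for some non-zero $X\in\frk$, and fix this $X$. The space $D=A_X^{-1}(E)$ contains $E^\perp$. For $a\in D$, define $Y(a)\in\frz$ by $A_Xa=v_{Y(a)}$. For $a,c,z\in D$, (\ref{eq_S}) gives
\[
\langle A_{Y(a)}z,c\rangle=\langle S_zA_Xa,c\rangle .
\]
The left-hand side is skew in $z,c$. The right-hand side is symmetric in $a,c$, as a product of two commuting skew operators is self-adjoint. A function of three variables with these two symmetries vanishes. Taking $z,c\in E^\perp$, we find $Y(a)\in\frk$.

Now $v_{Y(a)}=A_Xa=S_av_X\in V_{i-1}$, so $Y(a)=0$ by the choice of $i$. Hence $A_XD=\{0\}$. In particular $E^\perp\subset\ker A_X$, that is, $\im A_X\subset E$. But then $D=V$ and $A_X=0$, a contradiction. So $\frk=\{0\}$. The last claim follows from $\dim E=\dim\frz$.
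\end{proof}

For $X\in\frg$ let
\[
T_X=\sum_{Y\in\frg}\im A_XA_Y,\qquad N=\bigcap_{Y\in\frg}\ker A_Y .
\]
If $\frz\subset[\frg,\frg]$ in Proposition \ref{prop_key}, then $P$ lies in $\sum_Y\im A_Y=N^\perp$. It also lies in $N$, since triple products vanish. So in this case
\begin{equation}
P\subset N\cap N^\perp .
\label{eq_P}
\end{equation}

\begin{lem}\label{lem_rank}
$\rk A_X=\dim T_X+\dim(N\cap\im A_X)$ for every $X\in\frg$.
\end{lem}
\begin{proof}
The operators $A_XA_Y=-A_YA_X$ are skew. Therefore $T_X^\perp=\bigcap_Y\ker A_YA_X=A_X^{-1}(N)$, and this space has codimension $\rk A_X-\dim(N\cap\im A_X)$.
\end{proof}

\begin{lem}\label{lem_plus_one}
If $X$ is not central in $\frg$, then $s\geq\rk A_X+1$.
\end{lem}
\begin{proof}
Choose $Y\in\frg$ with $XY\neq 0$. By Lemma \ref{lem_wolf} (1), applied to $XY$, the vector $A_Xv_Y$ does not lie in $\im A_XA_Y=(\ker A_XA_Y)^\perp$. So there is $a\in\ker A_XA_Y$ with $\langle a,A_Xv_Y\rangle\neq 0$. The vector $u=A_Ya$ is isotropic and lies in $\ker A_X=(\im A_X)^\perp$. Moreover,
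\[
\langle u,v_X\rangle=-\langle a,A_Yv_X\rangle=\langle a,A_Xv_Y\rangle\neq 0 .
\]
As $v_X\perp\im A_X$, this shows $u\notin\im A_X$. Hence $\im A_X\oplus\RR u$ is a totally isotropic subspace of dimension $\rk A_X+1$.
\end{proof}

\subsection{The Dimension Bound}

\begin{thm}\label{thm_breadth}
If a Wolf algebra in $\iso(\RR^n_s)$ has $b\geq 1$, then
\[
s\geq\sigma(b)\quad\text{ and }\quad n\geq 2\sigma(b).
\]
\end{thm}
\begin{proof}
Choose $X$ with $\dim A_X\frh=b$, and choose a subspace $\frz\subset X\frg$ which is mapped isomorphically onto $A_X\frh$. The space $P$ of Proposition \ref{prop_key} lies in $\im A_X$, and it lies in $N$ by (\ref{eq_P}). So
\[
\dim(N\cap\im A_X)\geq b+\mu(b).
\]
The elements of $A_X\frh$ give a $b$-dimensional space of alternating forms on $V/T_X^\perp$, so $\dim T_X\geq\mu(b)$. By Lemma \ref{lem_rank}, $\rk A_X\geq b+2\mu(b)$. Since this rank is even,
\[
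\rk A_X\geq 2\lceil b/2\rceil+2\mu(b).
\]
Now Lemma \ref{lem_plus_one} gives $s\geq\sigma(b)$, and $n\geq 2s$.
\end{proof}

\subsection{Construction of Examples}
\label{sec_construction}

All our examples come from one construction, which is modelled on the $14$-dimensional example in \cite{BG}. It adds a linear representation to one of the metric $2$-step nilpotent Lie algebras of \cite[Section 5.3]{Baues} and \cite[Section 3]{BG}.

Let $\omega$ be an alternating $3$-form on a vector space $\frn$. On $\frl=\frn\oplus\frn^*$ define
\[
\langle x+\xi,y+\eta\rangle=\xi(y)+\eta(x),\qquad
(x+\xi)(y+\eta)=\omega(x,y,\cdot)\in\frn^* .
\]
This product is anticommutative, all triple products vanish, and multiplication by a fixed element is skew.

Let $V'=U\oplus W\oplus U^*$ be a Witt decomposition of a space with scalar product. This means that $U$ and $U^*$ are totally isotropic and dual to each other, and that $W=(U\oplus U^*)^\perp$. Suppose we are given maps $B_x:U^*\to W$ and skew maps $C_\xi:U^*\to U$, depending linearly on $x\in\frn$ and $\xi\in\frn^*$, and a subspace $\fra\subset\frn$ such that
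\begin{equation}
\langle B_xa,B_yc\rangle=\langle C_{xy}a,c\rangle
\qquad\text{for } x\in\fra,\ y\in\frn,\ a,c\in U^* .
\label{eq_BC}
\end{equation}
Define skew operators on $V'$ by
\begin{equation}
\pi(x+\xi)=\begin{pmatrix}0&-B_x^*&C_\xi\\0&0&B_x\\0&0&0\end{pmatrix}.
\label{eq_pi}
\end{equation}
Put $\frg=\fra\oplus\frn^*$. Then (\ref{eq_BC}) means $\pi(X)\pi(Y)=\pi(XY)$ for $X\in\frg$, $Y\in\frl$. On the orthogonal sum $V=\frl\oplus V'$, let $X\in\frg$ act as $(A_X,v_X)$, where
\[
A_X(Y+z)=XY+\pi(X)z\quad(Y\in\frl,\ z\in V'),\qquad v_X=X .
\]
This embedding of $\frg$ in $\iso(V)$ preserves products.

\begin{prop}\label{prop_construction}
$\frg$ is a Wolf algebra with
\[
b=\max_{x\in\fra}\dim\{C_{xy}\mid y\in\fra\},\qquad
d=\dim\spn\{C_{xy}\mid x,y\in\fra\}.
\]
If the data are rational, then $\frg$ is the Lie algebra of the Zariski closure of the fundamental group of a complete flat homogeneous manifold $V/\Gamma$ with discrete linear holonomy group.
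\end{prop}
\begin{proof}
The formulas hold because $A_XA_Y$ is zero on $\frl$ and equals $\pi(XY)$ on $V'$. We define $S_z$, linearly in $z$, as follows.
\begin{enumerate}
\item[(i)] For $z\in\frl$, let $S_zY=Yz$ for $Y\in\frl$, and $S_zV'=\{0\}$. Then $S_zA_X=0=A_XS_z$.
\item[(ii)] For $z\in V'$, let $f_zY=\pi(Y)z$ for $Y\in\frl$, and $f_zV'=\{0\}$. Put $S_z=f_z-f_z^*$. Since $\pi(X)\pi(Y)=\pi(XY)$, the map $f_z$ commutes with $A_X$. So does its adjoint.
\end{enumerate}
In both cases $S_z$ is skew and $S_zv_X=A_Xz$. Consider the chain
\begin{equation}
V_1=U,\quad V_2=V_1\oplus\frn^*,\quad V_3=V_2\oplus W,\quad V_4=V_3\oplus\frn,\quad V_5=V .
\label{eq_chain}
\end{equation}
The maps $S_z$ in (i) and $f_z$ in (ii) send $V_i$ into $V_{i-1}$. The same holds for $f_z^*$, because $V_i^\perp=V_{5-i}$. By Lemma \ref{lem_criterion}, $\frg$ is a Wolf algebra.

For rational data, let $\Gamma$ be the group of integral matrices in $G=I+\frg$ with respect to a rational basis. It is Zariski dense in $G$. Both $\Gamma$ and $\hol(\Gamma)$ are discrete, and Theorem \ref{thm_known} applies.
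\end{proof}

\begin{example}\label{ex_sharp}
Fix an integer $r\geq 1$ and let $m=\mu(r)$. Let $\frb$ be the space $\RR^{2\lceil r/2\rceil}$ with its standard symplectic form $\beta$. Take $\fra=\frn=\RR e\oplus\frb$, let $\lambda$ be the $e$-coordinate, and put $\omega=\lambda\wedge\beta$. Then
\[
(xy)|_\frb=\beta\bigl(\lambda(x)y-\lambda(y)x,\,\cdot\bigr).
\]
As $\binom m2\geq r$, there is a rational linear map $J:\frn\to\sso_m$ of rank $r$ with $J(e)=0$. Let $U^*=\RR^m$, let $W=\RR^m\oplus\RR^m$ with $\langle(a,a'),(c,c')\rangle=a^\top c'+a'^\top c$, and define
\[
B_xa=\bigl(\lambda(x)a,\ J(x)a\bigr).
\]
We obtain
\[
\langle B_xa,B_yc\rangle=a^\top J\bigl(\lambda(x)y-\lambda(y)x\bigr)c .
\]
So (\ref{eq_BC}) holds with $\langle C_\xi a,c\rangle=a^\top J(u)c$, where $u\in\frb$ is given by $\beta(u,\cdot)=\xi|_\frb$. The $C_\xi$ form a space of dimension $r$, and each of them equals $C_{ey}$ for some $y$. Hence $b=d=r$. The signature of $V$ is $(s,s)$ with
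\[
s=\dim\frn+2m=\sigma(r).
\]
\end{example}

Products of these manifolds with pseudo-Euclidean spaces realize breadth $r$ in all signatures with $s\geq\sigma(r)$. Together with Theorem \ref{thm_breadth}, this proves the first theorem of the introduction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dimension Bound for Given Commutator Subgroup}
\label{sec_commutator}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $d>b$, no single element of $\frg$ produces all commutators, and the estimate $\dim T_X\geq\mu(d)$ can fail. We show that a small $T_X$ is compensated by a large space $Q$ in Proposition \ref{prop_key}.

\subsection{Linear Complexes}

This subsection is pure linear algebra, and all vector spaces are real and finite-dimensional. The method of working at an element of maximal rank comes from the theory of matrix spaces of bounded rank, see Flanders \cite{Flanders} and Atkinson \cite{Atkinson}. We need only its basic lemma.

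\begin{lem}\label{lem_generic}
Let $Y\mapsto F_Y$ be a linear family of linear maps, and let $F_X$ have maximal rank. Given $Y$ and $a\in\ker F_X$, there is a smooth curve $a(t)\in\ker F_{X+tY}$, defined for small $t$, with $a(0)=a$. It satisfies $F_Ya=-F_X\dot a(0)$. In particular, $F_Y(\ker F_X)\subset\im F_X$.
\end{lem}
\begin{proof}
For small $t$ the rank of $F_{X+tY}$ is constant, so the kernels form a smooth vector bundle. Now differentiate $F_{X+tY}a(t)=0$.
\end{proof}

\begin{definition}
A \emph{linear complex} $K\to R\to L$ over a vector space $\fra$ consists of maps $\phi_Y:K\to R$ and $\theta_Y:R\to L$, linear in $Y\in\fra$, with $\theta_Y\phi_Y=0$ for all $Y$. We attach to it the spaces
\begin{align*}
\Delta&=\spn\{\theta_Y\phi_{Y'}\mid Y,Y'\in\fra\}\subset\Hom(K,L),\\
\Xi&=\spn\{\phi_Ya\wedge\phi_Yc\mid Y\in\fra,\ a,c\in K\}\subset\Lambda^2R,
\end{align*}
and the numbers $\delta=\dim\Delta$ and $\ell=\dim\Xi$.
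\end{definition}

\begin{lem}\label{lem_complex}
Every linear complex satisfies
\[
\delta\leq\binom{\dim R}{2}\quad\text{ and }\quad\delta\leq 2\ell+\dim L .
\]
\end{lem}
\begin{proof}
We use induction on $\dim R$. We may assume that $\delta>0$ and that $R$ is spanned by the images of the $\phi_Y$. Choose $X$ such that both $\phi_X$ and $\theta_X$ have maximal rank, say $p\geq 1$ and $q\geq 1$. Then $p+q\leq\dim R$. Put $R'=\im\phi_X$ and $R''=R/\ker\theta_X$, so that $\dim R'=p$ and $\dim R''=q$. By Lemma \ref{lem_generic}, $\phi$ and $\theta$ induce linear complexes
\[
\ker\phi_X\to R'\to L\qquad\text{and}\qquad K\to R''\to L/\im\theta_X .
\]
We mark their invariants by one and two primes, respectively. The maps $K\to L$ which vanish on $\ker\phi_X$ and take values in $\im\theta_X$ form a space of dimension $pq$. Hence
\begin{equation}
\delta\leq pq+\delta'+\delta''.
\label{eq_recursion}
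\end{equation}
By induction, $\delta\leq pq+\binom p2+\binom q2=\binom{p+q}{2}$. This is the first inequality.

For the second one we show
\begin{equation}
\ell\geq\binom p2+\frac{(p-1)q}{2}+\ell''.
\label{eq_ell}
\end{equation}
The projection $\Lambda^2R\to\Lambda^2R''$ maps $\Xi$ onto $\Xi''$, and it annihilates $R'\wedge R$. Also, $\Lambda^2R'\subset\Xi$. The natural map
\[
R'\wedge R\to R'\otimes R/R'\to R'\otimes R''
\]
annihilates $\Lambda^2R'$. So it is enough to prove that the image of $\Xi\cap(R'\wedge R)$ in $R'\otimes R''$ has dimension at least $(p-1)q/2$.

Since $\phi_Y(\ker\phi_X)\subset R'\subset\ker\theta_X$, there are linear maps $\tau_Y:R'\to R''$ which send $\phi_Xa$ to the class of $\phi_Ya$. Their images span $R''$. By polarization, $\Xi\cap(R'\wedge R)$ contains the elements $\phi_Xa\wedge\phi_Yc+\phi_Ya\wedge\phi_Xc$. These are mapped to
\begin{equation}
u\otimes\tau_Yu'-u'\otimes\tau_Yu,\qquad u=\phi_Xa,\ u'=\phi_Xc .
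\label{eq_first_order}
\end{equation}
Let $Y_1,Y_2,\dots$ be a basis of $\fra$. Put $R''_i=\sum_{j\leq i}\im\tau_{Y_j}$ and $r_i=\dim R''_i/R''_{i-1}$. Then $r_i\leq p$ and $\sum_ir_i=q$. For $Y=Y_i$, the elements (\ref{eq_first_order}) lie in $R'\otimes R''_i$ and define a linear map $\Lambda^2R'\to R'\otimes R''_i/R''_{i-1}$. Its kernel is the exterior square of the kernel of $R'\to R''_i/R''_{i-1}$. So its rank is
\[
\binom p2-\binom{p-r_i}{2}=\frac{r_i(2p-r_i-1)}{2}\geq\frac{(p-1)r_i}{2}.
\]
Summation over $i$ proves (\ref{eq_ell}).

Finally, $\delta'\leq\binom p2$ and $\delta''\leq 2\ell''+\dim L-q$ by induction. So (\ref{eq_recursion}) and (\ref{eq_ell}) give
\[
\delta\leq\binom p2+(p-1)q+2\ell''+\dim L\leq 2\ell+\dim L .
\qedhere
\]
\end{proof}

\begin{prop}\label{prop_product}
Let $\Omega:\fra\times\fra\to\Lambda^2Q^*$ be an alternating bilinear map whose values span a space $\cZ$ of dimension $d$. For $X\in\fra$ let
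\[
K_X=\{a\in Q\mid\Omega(X,Y)(a,c)=0\text{ for all }Y\in\fra,\ c\in Q\}.
\]
If $m=\dim Q$ and $\rho=\max_X\dim Q/K_X$, then
\[
2d\leq m\rho .
\]
\end{prop}
\begin{proof}
$K_X$ is the kernel of $F_X:Q\to(\fra\otimes Q)^*$, $a\mapsto\Omega(X,\cdot)(a,\cdot)$. Choose $X$ with $\rk F_X=\rho$, and put $K=K_X$ and $R=Q/K$. The forms $\Omega(X,Y)$ descend to $R$ and so define maps $\theta_Y:R\to R^*$. By Lemma \ref{lem_generic}, there are maps $\phi_Y:K\to R$ with $F_Ya=F_X\phi_Ya$ for $a\in K$. Explicitly,
\begin{equation}
\Omega(Y,Y')(a,\cdot)=\theta_{Y'}\phi_Ya\in R^*\qquad\text{for }a\in K .
\label{eq_restriction}
\end{equation}
Taking $Y=Y'$, we see that $K\to R\to R^*$ is a linear complex. Its invariants satisfy
\begin{equation}
\delta\leq(m-\rho)\rho\quad\text{ and }\quad\delta\leq 2\ell+\rho ,
\label{eq_delta}
\end{equation}
the first because $\Delta\subset\Hom(K,R^*)$, the second by Lemma \ref{lem_complex}.

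Let $\cZ_0$ consist of the forms in $\cZ$ which vanish on $K\times Q$. It is a subspace of $\Lambda^2R^*$, and it has dimension $d-\delta$ by (\ref{eq_restriction}). We claim that $\cZ_0$ annihilates $\Xi$.

By (\ref{eq_restriction}), every $\zeta\in\cZ$ vanishes on $K_X\times K_X$. This holds for every $X$ of maximal rank, and so for $X+tY$ if $t$ is small. Extend $a,c\in K$ to curves $a(t),c(t)\in K_{X+tY}$ as in Lemma \ref{lem_generic}. Their images in $R$ are $-t\phi_Ya+O(t^2)$ and $-t\phi_Yc+O(t^2)$. For $\zeta\in\cZ_0$ it follows that
\[
0=\zeta(a(t),c(t))=t^2\zeta(\phi_Ya,\phi_Yc)+O(t^3),
\]
which proves the claim.

Thus $d-\delta\leq\binom\rho2-\ell$. With (\ref{eq_delta}),
\[
2d\leq\rho(\rho-1)+\delta+(\delta-2\ell)\leq\rho(\rho-1)+(m-\rho)\rho+\rho=m\rho .
\qedhere
\]
\end{proof}

\subsection{The Dimension Bound}

\begin{thm}\label{thm_commutator}
If a Wolf algebra in $\iso(\RR^n_s)$ has $d\geq 1$, then
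\[
s\geq d+\sqrt{8d}\quad\text{ and }\quad n\geq 2d+2\sqrt{8d}.
\]
For every $d\geq 1$, Example \ref{ex_sharp} gives a complete flat homogeneous manifold with $\dim[H,H]=d$ and signature $(s,s)$, where $s<d+\sqrt{8d}+5$.
\end{thm}
\begin{proof}
Choose a subspace $\frz\subset[\frg,\frg]$ which is mapped isomorphically onto $[\frh,\frh]$. Let $E,P,Q$ be as in Proposition \ref{prop_key} and $m=\dim Q$. By that proposition, $\dim P=d+m$, and the forms
\[
\Omega(X,Y)(a,c)=\langle A_XA_Ya,c\rangle,\qquad X,Y\in\frg,
\]
span a $d$-dimensional subspace of $\Lambda^2Q^*$. We apply Proposition \ref{prop_product} with $\fra=\frg$, and choose $X$ with $\dim Q/K_X=\rho$. Since $K_X$ contains the image of $E^\perp\cap T_X^\perp$, we have $\dim T_X\geq\rho$.

By (\ref{eq_P}), the space $P+\im A_X$ is totally isotropic and $P\cap\im A_X\subset N\cap\im A_X$. So Lemma \ref{lem_rank} gives
\[
s\geq\dim P+\dim T_X\geq d+m+\rho\geq d+2\sqrt{m\rho}\geq d+\sqrt{8d}.
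\]

For the second claim let $\mu=\mu(d)$. From $\binom{\mu-1}{2}\leq d-1$ we get $(2\mu-3)^2\leq 8d-7$. Hence $\sigma(d)\leq d+2\mu+2<d+\sqrt{8d}+5$.
\end{proof}

\subsection{Exceptional Examples}

The next two examples show that $b$ cannot be replaced by $d$ in Theorem \ref{thm_breadth}. Both use Proposition \ref{prop_construction} with rational data.

\begin{example}
Let $\fra=\frn=\RR^3\subset\RR^4=U^*$, and let $\omega$ be the determinant on $\RR^3$. The wedge product is a scalar product of signature $(3,3)$ on $W=\Lambda^2\RR^4$. Put $B_xa=x\wedge a$. The form $\langle B_xa,B_yc\rangle=\det(x,a,y,c)$ in $a,c$ is alternating, and it depends linearly and injectively on $x\wedge y$. As the product identifies $\Lambda^2\frn$ with $\frn^*$, equation (\ref{eq_BC}) defines $C$. We obtain $d=3$ in signature $(10,10)$, whereas $\sigma(3)=11$.
\end{example}

\begin{example}
Let $\OO$ be the octonions, with product $\circ$ and Euclidean scalar product $(\cdot,\cdot)$. Take $\fra=U^*=\OO$ and $W=\OO\otimes\OO$, with
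\begin{equation}
\langle x\otimes a,y\otimes c\rangle=(x,y)(a,c)-(x\circ a,\,y\circ c).
\label{eq_octonion}
\end{equation}
The multiplication map $\nu:W\to\OO$ satisfies $\nu\nu^\top=8I$. So the Gram matrix $I-\nu^\top\nu$ of (\ref{eq_octonion}) has the eigenvalues $1$ and $-7$, and $W$ has signature $(56,8)$. Because the norm of $\OO$ is multiplicative, (\ref{eq_octonion}) is alternating in $x,y$ and in $a,c$. The resulting map $\Lambda^2\OO\to\sso_8$ is a non-zero multiple of a half-spin representation, so it is bijective.

Let $e^1,\dots,e^8$ be the coordinates on $\fra$, and put
\[
\omega_0=e^1\wedge e^2\wedge e^3+e^1\wedge e^4\wedge e^5+e^6\wedge e^7\wedge e^8 .
\]
Its contractions with the eight basis vectors are linearly independent. Complete them to a basis of $\Lambda^2\fra^*$ by rational forms $\beta_1,\dots,\beta_{20}$. Let $\frn=\fra\oplus\RR^{20}$, with coordinates $f^i$ on the second summand, and let $\omega=\omega_0+\sum_if^i\wedge\beta_i$. Then the product identifies $\Lambda^2\fra$ with $\frn^*$.

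Put $B_xa=x\otimes a$ for $x\in\fra$. Equation (\ref{eq_BC}) for $x,y\in\fra$ now defines $C$. For $y\in\RR^{20}$ it defines $B_yc$, since $W=\fra\otimes U^*$ is non-degenerate. We obtain $d=28$ in signature $(92,44)$, whereas $\sigma(28)=45$. The lower bound of Theorem \ref{thm_commutator} is $43$ in this case.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Rank of the Fundamental Group}
\label{sec_rank}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{prop}\label{prop_codim}
If $\frg\subset\iso(\RR^n_s)$ is a Wolf algebra and $\frh$ is not abelian, then $\dim\frg\leq n-3$.
\end{prop}
\begin{proof}
Let $E=\{v_Z\mid Z\in\frg\}$, so that $\dim E=\dim\frg$. Assume $\dim E^\perp\leq 2$, and choose $X,Y$ with $A_XA_Y\neq 0$. This skew operator has rank at least $2$ and annihilates $E$. Hence $E^\perp=\im A_XA_Y\subset N$.

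The skew operator $F=S_{v_Y}+A_Y$ also annihilates $E$, since $Fv_Z=A_Zv_Y+A_Yv_Z=0$. So $\im F\subset E^\perp\subset N$. This gives $A_XF=0$ and, taking adjoints, $FA_X=0$. But $S_{v_Y}$ commutes with $A_X$, so $[A_X,F]=2A_XA_Y\neq 0$, a contradiction.
\end{proof}

Equality is attained already in dimension $14$.

\begin{example}\label{ex_eleven}
In the construction of Subsection \ref{sec_construction} take $\fra=\frn=\RR^3$ and $\omega=\det$. Write $\bar x\in\RR^2$ for the first two coordinates of $x\in\frn$, and $\epsilon$ for the determinant on $\RR^2$. Let $U^*=\RR^2$ and $W=\RR^2\otimes\RR^2$, with $\langle x\otimes a,y\otimes c\rangle=\epsilon(x,y)\epsilon(a,c)$. Then (\ref{eq_BC}) holds for
\[
B_xa=\bar x\otimes a,\qquad\langle C_\xi a,c\rangle=\xi(e_3)\epsilon(a,c).
\]
This makes $\frl$ a $6$-dimensional Wolf algebra on $V=\RR^{14}_7$ with $A_{e_1}A_{e_2}\neq 0$. Let $S_z$ and $f_z$ be as in the proof of Proposition \ref{prop_construction}, and let $W_0\subset W$ be the space of symmetric tensors. We claim that the $11$-dimensional space
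\[
\tilde\frg=\frl\oplus\{(-S_u,u)\mid u\in W_0\oplus U\}\subset\iso(V)
\]
has transitive centralizer.

For $z\in\frn$, let $D_z$ be the skew operator which is zero on $\frl$ and has the form (\ref{eq_pi}) on $V'$, with $C=0$ and with $B$ given by
\[
a\mapsto\bar z\otimes a-2a\otimes\bar z .
\]
Extend $z\mapsto D_z$ linearly by zero on $\frn^*\oplus V'$. We check (\ref{eq_S}) for $\tilde S_z=S_z+D_z$ and the chain (\ref{eq_chain}). The condition on the chain is clear. Below, $u\in W_0\oplus U$.
\begin{enumerate}
\item[(i)]
For $z,x\in\frn$ and $a,c\in U^*$, the Pl\"ucker relation gives
\begin{align*}
\langle D_za,B_xc\rangle
&=\epsilon(\bar z,\bar x)\epsilon(a,c)-2\epsilon(a,\bar x)\epsilon(\bar z,c)\\
&=-\epsilon(a,\bar x)\epsilon(\bar z,c)-\epsilon(c,\bar x)\epsilon(\bar z,a).
\end{align*}
This is symmetric in $a,c$, which means that $D_z$ commutes with all $A_X$, $X\in\frl$. As $D_zv_X=0$, the equations (\ref{eq_S}) hold for $X\in\frl$.
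\item[(ii)]
The map $f_u$ takes values in $U$ and vanishes on $\frn^*\oplus\RR e_3$. So $\im S_u$ lies in $U\oplus\RR e_1^*\oplus\RR e_2^*$. Every $\tilde S_z$ annihilates this space, because $\pi(e_1^*)=\pi(e_2^*)=0$. Hence $\tilde S_zS_u=0$ and, taking adjoints, $S_u\tilde S_z=0$.
\item[(iii)]
It remains to show $\tilde S_zu+S_uz=0$. For $z\in V'$, the left-hand side is $-f_z^*u-f_u^*z$, which vanishes because the $\pi(Y)$ are skew. For $z\in\frn^*$ both terms are zero. For $z\in\frn$, the left-hand side is $(D_z+\pi(z))u\in U$, and its scalar product with $a\in U^*$ equals
\[
-2\langle u,\ \bar z\otimes a-a\otimes\bar z\rangle .
\]
This is zero, as symmetric and alternating tensors are orthogonal in $W$.
\end{enumerate}
So the claim follows from Lemma \ref{lem_criterion}. The Lie algebra generated by $\tilde\frg$ is therefore a Wolf algebra, and its dimension is at most $11$ by Proposition \ref{prop_codim}. Thus $\tilde\frg$ is itself a Wolf algebra. It is defined over $\mathbb{Q}$.
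\end{example}

\begin{thm}\label{thm_rank}
A complete flat pseudo-Riemannian homogeneous manifold $\RR^n_s/\Gamma$ with non-abelian $\hol(\Gamma)$ and $\rk\Gamma=k$ exists if and only if $s\geq 7$ and $3\leq k\leq n-3$.
\end{thm}
\begin{proof}
The conditions are necessary by Theorem \ref{thm_breadth}, Proposition \ref{prop_codim}, and the fact that a non-abelian nilpotent Lie algebra has dimension at least $3$.

In a nilpotent Lie algebra, every proper subalgebra is contained in a subalgebra whose dimension is larger by one. So the algebra $\tilde\frg$ of Example \ref{ex_eleven} has rational subalgebras of each dimension $3,\dots,11$ which contain the Heisenberg algebra generated by $e_1$ and $e_2$. They are Wolf algebras with non-abelian $\frh$. Passing to integral matrices as in the proof of Proposition \ref{prop_construction}, we obtain the ranks $3,\dots,11$ in signature $(7,7)$. In general, take the product of one of these manifolds with the quotient of $\RR^{n-14}_{s-7}$ by a discrete group of translations. The rank of that group can be any of the numbers $0,\dots,n-14$.
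\end{proof}

\end{document}
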